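# A short proof of the symmetry theorem for the cone of quasi-semimetrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Mandel and Plakhotnyk proved that the face lattice of the cone of quasi-semimetrics on $n\ge 3$ points has automorphism group $S_n\times\mathbb Z_2$. We give a short proof that looks only at intersections of two facets. It uses no extreme rays and no counts depending on $n$.

## 1. The theorem and previous work

Fix $n\ge3$. An *arc* is an ordered pair $ij$ of distinct elements of $\{1,\dots,n\}$. On the space of real vectors $x=(x_{ij})$ indexed by arcs, consider the linear forms

$$N_{ij}=x_{ij},\qquad T_{ijk}=x_{ij}+x_{jk}-x_{ik}\qquad(i,j,k\text{ distinct}).$$

The *cone of quasi-semimetrics* $Q$, also written $\mathrm{QMET}_n$ or $\hat{\mathcal E}_n$, is the set on which all these forms are nonnegative. The group $S_n\times\mathbb Z_2$ acts on $Q$ by relabelling the points and by the transpose $x_{ij}\leftrightarrow x_{ji}$.

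**Theorem.** *For every $n\ge3$, each automorphism of the face lattice of $Q$ is induced by a unique element of $S_n\times\mathbb Z_2$.*

Deza, Dutour and Panteleeva [1] conjectured that $S_n\times\mathbb Z_2$ is the full symmetry group of $Q$, and checked this by computer for $n=3,4,5$. The theorem is due to Dokuchaev, Mandel and Plakhotnyk [2, Theorem 3.7].

Their proof, the only earlier one I know of, goes through extreme rays. It classifies the points of minimal support and bounds from below the number of inequalities that are strict at an arbitrary point. From this it identifies the $2n$ rays that lie in the most facets. It then counts the facets through each pair of these rays to determine the action on them. To pass to the triangle facets, it uses a special matrix whose properties are checked by case analysis.

**What is new** is the proof. We distinguish the two kinds of facets by a local property. Call two distinct facets *partners* if their intersection lies in more than four facets. Then each $N_{ij}$ has at most one partner, while each $T_{ijk}$ has at least two. This replaces the analysis of extreme rays and all the counting. The test points we need come from two simple vectors by adding a potential. This leaves every $T_{ijk}$ unchanged, so the case analysis of triangle inequalities also disappears.

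The proof also gives slightly more: the conclusion holds for every permutation of the facets that preserves the ternary relation $F\cap G\subseteq H$.

We assume only two textbook facts about a full-dimensional polyhedron [5, Chapter 8]. First, every proper face is an intersection of facets. Second, if each inequality of a defining system is the only tight one at some point of the polyhedron, then the inequalities correspond bijectively to the facets. These facts apply to $Q$, since all the forms are positive at the all-ones vector.

## 2. Test points

**Lemma.** *For each of the following sets of forms, there is a point of $Q$ at which exactly those forms vanish:*

- (a) $\{T_{abc}\}$;
- (b) $\{T_{abc},N_{ij}\}$, *where* $ij\ne ac$;
- (c) $\{T_{abc},N_{ac},N_{ab},N_{bc}\}$;
- (d) $\{N_{uv}:u\in A,\ v\in B\}$, *where* $A,B\subseteq\{1,\dots,n\}$ *are disjoint.*

*Proof.* Given disjoint sets $A,B$ and $t>0$, let $h$ equal $-t$ on $A$, $t$ on $B$, and $0$ elsewhere. To *tilt* a vector $y$ is to replace each $y_{uv}$ by $y_{uv}+h_u-h_v$. The terms in $h$ cancel in every triangle form, so tilting does not change the values of these forms. It lowers the coordinates in $A\times B$ by $2t$, and lowers no other coordinate by more than $t$.

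(a) Put $y_{ab}=y_{bc}=2$ and $y_{ac}=4$, and let all other coordinates be $3$. Then $T_{uvw}(y)\ge 2+2-4=0$. Equality holds exactly when $y_{uw}=4$ and $y_{uv}=y_{vw}=2$, that is, when $uvw=abc$.

(b), (c) Tilt this $y$ with $A=\{i\}$, $B=\{j\}$ and $t=y_{ij}/2$, so that coordinate $ij$ becomes $0$. If $ij\ne ac$, then $t<2$, and all other coordinates stay positive. If $ij=ac$, then $t=2$. In that case coordinates $ab$ and $bc$ also become $0$, and the rest, which were $3$, stay positive.

(d) Tilt the constant vector $2$ with $t=1$. ∎

By (a), and by (d) with singletons $A$ and $B$, the forms correspond bijectively to the facets of $Q$. From now on we use the same symbol for a form and its facet. If $F$ and $G$ both belong to one of the sets in the Lemma, then so does every facet containing $F\cap G$, because such a facet contains the test point.

## 3. Proof of the theorem

We use two identities, both immediate from the definitions:

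$$N_{ac}+T_{abc}=N_{ab}+N_{bc},\tag{1}$$

$$N_{ij}+N_{ji}=T_{ijk}+T_{jik}=T_{kij}+T_{kji}.\tag{2}$$

All the terms are nonnegative on $Q$. So if both terms of one sum vanish at a point of $Q$, then every term of that identity vanishes there.

An automorphism of the face lattice is determined by the permutation it induces on the facets, and this permutation preserves the relation $F\cap G\subseteq H$. Let $\varphi$ be any permutation of the facets preserving this relation. Its inverse, being a power of $\varphi$, preserves the relation too.

**Step 1: $\varphi$ preserves the two kinds of facets.**

By (2), the intersection of $T_{ijk}$ with either $T_{jik}$ or $T_{ikj}$ lies in at least six facets. So $T_{ijk}$ has at least two partners.

On the other hand, $N_{ij}$ and any other facet $G\ne N_{ji}$ belong to a common set of size at most four in the Lemma:

- If $G$ is a triangle facet, use (b) or (c).
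- If $G=N_{kl}$ with $k=j$ or $l=i$, use (c).
- If $G=N_{kl}$ with $k\neq j$ and $l\neq i$, use (d) with $A=\{i,k\}$ and $B=\{j,l\}$.

So $N_{ij}$ has at most one partner. Since $\varphi$ preserves partnership, it permutes the triangle facets and it permutes the facets $N_{ij}$. We regard the second permutation as a permutation of the arcs.

**Step 2: $\varphi$ permutes the rows and columns.**

By (b), (c) and (1), the face $T_{abc}\cap N_{ij}$ lies in a third facet exactly when $ij=ac$, and the additional facets are then $N_{ab}$ and $N_{bc}$. Hence

$$\varphi(T_{abc})=T_{pqr}\quad\Longrightarrow\quad \varphi(ac)=pr\ \text{ and }\ \{\varphi(ab),\varphi(bc)\}=\{pq,qr\}.\tag{3}$$

View the arcs as the off-diagonal cells of an $n\times n$ board, and call its rows and columns *lines*. Each line has $n-1\ge2$ cells. The collinear pairs of cells are those of the form $\{ac,ab\}$ or $\{ac,bc\}$, so by (3) both $\varphi$ and $\varphi^{-1}$ preserve collinearity. A cell collinear with two cells of a line lies on that line. The lines are therefore exactly the maximal sets of pairwise collinear cells, and $\varphi$ permutes them.

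**Step 3: $\varphi$ comes from $S_n\times\mathbb Z_2$.**

Row $i$ meets column $j$ exactly when $i\ne j$. Since $n\geq 3$, two distinct lines are both rows or both columns exactly when some third line meets both. So, after composing $\varphi$ with the transpose if necessary, we may assume that it sends rows to rows and columns to columns. After composing with a relabelling, we may assume that it sends each row to itself.

Then $\varphi$ sends column $i$ to itself, since this is the only column that misses row $i$. Thus $\varphi$ fixes every arc, and by (3) it fixes every triangle facet. So it is the identity, and the original $\varphi$ is induced by an element of $S_n\times\mathbb Z_2$. That element is unique because $S_n\times\mathbb Z_2$ acts faithfully on the $2n$ lines. ∎

## 4. Linear symmetries

For completeness, we deduce the Euclidean and integral versions of the theorem [2, Theorem 3.8].

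**Corollary.** *Every invertible linear map $L$ with $L(Q)=Q$ is a positive multiple of an element of $S_n\times\mathbb Z_2$. If $L$ is an isometry, or permutes the integer points of $Q$, then $L\in S_n\times\mathbb Z_2$.*

*Proof.* By the theorem we may assume that $L$ maps each facet to itself. It then multiplies each defining form by a positive constant. The forms $N_{ij}$ give $(Lx)_{ij}=\lambda_{ij}x_{ij}$, and the forms $T_{ijk}$ give $\lambda_{ij}=\lambda_{jk}=\lambda_{ik}$. So $\lambda_{ij}$ is constant on each line. Any two rows meet a common column, so all the $\lambda_{ij}$ equal a single number $\lambda>0$.

If $L$ is an isometry, then $\lambda=1$. If $L$ permutes the integer points of $Q$, apply $L$ and $L^{-1}$ to the all-ones vector. This shows that $\lambda$ and $\lambda^{-1}$ are integers, so again $\lambda=1$. ∎

## 5. Sources of the ingredients

Tilting is the usual reweighting by vertex potentials from the theory of shortest paths; see, for example, [4]. Deza, Goldengorin and Pasechnik [3] found the symmetries of the symmetric metric cone from pairs of facets, using its ridge graph. Pairs of non-adjacent facets of $Q$, including those arising from (1) and (2), were noted in [1, Section 2].

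Part (c) of the Lemma is the substance of [2, Lemma 3.2], proved here by a different construction. As in [2], it serves to recover the triangle facets from the others. The point in (a) is a variant of one in [2], the first equality in (2) is used in [2, Lemma 3.9], and our lines are the supports of the $2n$ rays studied there. No result of [1]–[4] is assumed in the proofs above.
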